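\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\numberwithin{equation}{section}
\numberwithin{Lemma}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title{Tate modules of universal deformations with reductive structure}
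\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every point of the universal deformation of a display with $G$-structure carries a Galois representation which generalises the Tate module. We compute its image at the generic point and at the generic points of all Hodge--Newton strata, the analogues of the $p$-rank strata. The reductive group $G$ over $\ZZ_p$, the minuscule cocharacter, the display and the prime are arbitrary. The proof produces unipotent radicals in the image from Artin--Schreier equations and excludes parabolic subgroups by a purity argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. Let $G$ be a reductive group over $\ZZ_p$ with Borel pair $T\subseteq B$ and simple roots $\Delta$, and let $\mu$ be a dominant minuscule cocharacter of $T$, defined over $\ZZ_q=W(\FF_q)$. An element
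$$b_0\in G(W(k))\,\mu(p)^{-1}\,G(W(k))$$
defines a display with $G$-structure over $k$; for $G=\GL_n$ this amounts to a $p$-divisible group. By Ito \cite{Ito2} it has a universal deformation over a power series ring $R$ over $W(k)$.

At a point $x\in\Spec R/pR$ let $\nu$ be the dominant conjugate of the negative of the Newton cocharacter, and let $\bar\mu$ be the mean of the Frobenius conjugates of $\mu$. Then $\bar\mu-\nu$ is a non-negative combination of simple coroots. The set $J(x)\subseteq\Delta$ of roots whose coroots occur will be called the \emph{type} of $x$. For a $p$-divisible group it records the ranks of the multiplicative and etale parts. Let $U_J$ be the locally closed set of points of type $J$.

For a Frobenius stable set $J\subseteq\Delta$ let $J^\perp$ be the set of simple roots orthogonal to $J$ and to $\bar\mu$, and let $P_J\subseteq G$ be the standard parabolic subgroup whose Levi subgroup has simple roots $J\cup J^\perp$. Let $\tG$ be the simply connected cover of the derived group of $G$. The inverse image of $P_J$ in $\tG$ is
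$$H_J\rtimes M_J,\qquad H_J=N_J\rtimes G_J.$$
Here $N_J$ is the unipotent radical, $G_J$ is the semisimple subgroup with simple roots $J$, and $M_J$ is generated by $G_{J^\perp}$ and the coroots $\alpha^\vee(\GG_m)$ for $\alpha\in\Delta\setminus J$. Let $L_J$ be the quotient of $P_J$ by the image of $H_J$. There are natural representations
$$\rho_x:\Gal(\bar x/x)\to G(\ZZ_p)\qquad\text{and}\qquad\rho_x:\Gal(\bar x/x)\to L_J(\ZZ_p)$$
for $x$ of characteristic zero and for $x\in U_J$, respectively; see sections \ref{SecHN} and \ref{SecDef}. For a $p$-divisible group the first is the Tate module, and the second comprises the Tate modules of the group and of its dual. Finally, the product of the Galois conjugates of $\mu$ is a homomorphism $\ZZ_q^*\to T(\ZZ_p)$.

\begin{Thm}
\label{Th1}
Let $K$ be the type of $b_0$. The following hold up to conjugation.

i) If $x$ is the generic point of\/ $\Spec R$, the image of $\rho_x$ is the image of $H_K(\ZZ_p)\rtimes\ZZ_q^*$ in $G(\ZZ_p)$. Over an algebraic closure of\/ $W(k)[1/p]$ it becomes the image of $H_K(\ZZ_p)$.

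ii) If $x$ is a generic point of\/ $U_J$ for some $J$, the image of $\rho_x$ is the image of $(H_K\cap M_J)(\ZZ_p)$ in $L_J(\ZZ_p)$.
\end{Thm}

Thus the Hodge--Newton filtration of $b_0$ and the abelian quotient of $G$ are the only constraints on the monodromy. If $b_0$ is Hodge--Newton irreducible, that is if $K=\Delta$, then $H_K=\tG$, and one obtains all of $\tG(\ZZ_p)$ and all of $M_J(\ZZ_p)$. For $p$ odd the theorem applies to the complete local rings of the integral canonical models of Shimura varieties of abelian type, by \cite{IKY}. In the Siegel case it reads as follows, for every $p$.

\begin{Cor}
\label{Cor1}
Consider the universal deformation over $W(k)$ of a principally polarised abelian variety $A$ over $k$ of dimension $n$ and $p$-rank $f$.

i) At the generic point, the image of the Galois group consists of all elements of\/ $\GSp_{2n}(\ZZ_p)$ that act on the Tate module of the multiplicative part, which has rank $f$, through their similitude factor.

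ii) At a generic point of the locus of $p$-rank $e\geq f$ in characteristic $p$, the image consists of all elements of\/ $\GL_e(\ZZ_p)$ that act trivially on the quotient $T_pA(k)$.
\end{Cor}

The closest earlier result is the theorem of Lau \cite{Lau} for $G=\GL_n$. It gives the first assertion of i) for bi-infinitesimal groups, and the image on the Tate module along the $p$-rank strata for infinitesimal groups. Its proof is a reduction to one-dimensional groups, which were treated by Igusa \cite{Igusa}, Rosen and Zimmermann \cite{RZ}, and Strauch \cite{Strauch}; see also Tian \cite{Tian}. With additional structure, the ordinary locus was studied by Ekedahl \cite{Ekedahl} at superspecial points of Siegel varieties and by Chai \cite{Chai} for Hilbert modular varieties. For general groups, Takaya \cite{Takaya} finds Deligne--Lusztig varieties in the depth zero coverings of certain residue discs. The connected components of local Shimura varieties are determined in \cite{GLX}; that result concerns the whole space and not a single residue disc. We do not treat parahoric groups, nor the monodromy of the remaining slopes on Newton strata, for which see \cite{AN}.

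As in \cite{Lau} we collect contributions from points that specialise to the closed point. But in general there is no one-dimensional case to reduce to, and we use none. A perturbation of the Frobenius matrix shows that at every point the monodromy contains a unipotent radical. This extends the Serre--Tate argument at ordinary points, compare \cite{Lau} and \cite{FKW}. By group theory, such a subgroup is as large as possible unless it lies modulo $p$ in a parabolic subgroup. In that case we obtain a Frobenius invariant vector which is integral in codimension one, hence integral, and this contradicts the type of $b_0$. In characteristic $p$ a torus remains, which is computed on an explicit curve.

Sections \ref{SecHN} and \ref{SecIn} treat the family of all Frobenius matrices; there $\mu$ may be any dominant cocharacter. Theorem \ref{Th1} is deduced in section \ref{SecDef}. The proofs of four lemmas stated in section \ref{SecIn} are deferred to sections \ref{SecGrp}, \ref{SecAS} and \ref{SecCox}.

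\section{Hodge--Newton strata}
\label{SecHN}

Subsets of $\Delta$ named $J$ or $K$ are stable under the Frobenius $\sigma$, and $O$ denotes a $\sigma$-orbit in $\Delta$. We call $J$ \emph{admissible} if each of its connected components contains a root that is not orthogonal to $\bar\mu$. Let $I$ be the set of simple roots orthogonal to $\mu$. A pinning gives root homomorphisms $x_\alpha$ and representatives $\dot w\in\tG(W(k))$ of the elements of the Weyl group $\Omega$.

The cocharacter $\mu$ factors through the standard cocharacter of $S=\Res_{\ZZ_q/\ZZ_p}\GG_m$ and a homomorphism $S\to T$. We assume that $G=\tG\rtimes S$; the general case is reduced to this one in section \ref{SecDef}. Then $L_J=M_J\times S$ is a subgroup of $G$ that centralises $\mu$. For $J\subseteq K$, a comparison of roots gives $H_J\subseteq H_K$ and
\begin{equation}
\label{EqH}
H_K\cap P_J=H_J\rtimes(H_K\cap M_J),\qquad
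H_K\cap M_J=(N_K\cap M_J)\rtimes(G_K\cap M_J).
\end{equation}
The last factor is generated by $G_{K\cap J^\perp}$ and the coroots in $K\setminus J$.

A \emph{family} over a perfect $k$-algebra $A$ consists of $u\in A$ and a matrix
$$b=\mu(\xi)^{-1}g,\qquad \xi=p-[u],\quad g\in\tG(W(A)).$$
To conjugate by $h$ means to pass to $h^{-1}b\sigma(h)$. At points where $u=0$ the type is defined as in the introduction. The other points play the role of characteristic zero. We say that they have type $*$, and we treat $*$ as an empty set with $*^\perp=\Delta$, $H_*=1$, $M_*=\tG$ and $P_*=L_*=G$.

Suppose that $b\in\mu(p)^{-1}H_J(W(C))$ for an algebraically closed field $C$. Its Newton point depends only on its component in $\mu(p)^{-1}G_J(W(C))$. By Mazur's inequality \cite{RR} for the Levi subgroup with simple roots $J$, the negative of this Newton point has a $J$-dominant representative $\bar\mu-\sum_{\alpha\in J}c_\alpha\alpha^\vee$ with $c_\alpha\geq0$. This is dominant, so it equals $\nu$. If the type is exactly $J$, it follows that
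\begin{equation}
\label{EqNu}
\langle\alpha,\nu\rangle=0\ \text{ for }\alpha\in J^\perp,\qquad
\langle\alpha,\nu\rangle>0\ \text{ for }\alpha\in\Delta\setminus(J\cup J^\perp).
\end{equation}
In particular the stabiliser of the ascending slope filtration is then contained in $P_J$.

Let $V_\alpha$ be the Weyl module of $\tG$ with fundamental highest weight $\omega_\alpha$ and highest weight vector $v_\alpha$. The sums $V_O=\bigoplus_{\alpha\in O}V_\alpha$ and $V=\bigoplus_OV_O$ are defined over $\ZZ_p$, with $\sigma v_\alpha=v_{\sigma\alpha}$. We extend the action to $G$ by letting $S$ fix all $v_\alpha$. Then $\mu(\xi)^{-1}$ acts on the weight $\omega_\alpha-\eta$ of $V_\alpha$ by $\xi^{\langle\eta,\mu\rangle}$, so $\varphi=b\sigma$ is an endomorphism of $V\otimes W(A)$. At a point where $u=0$ its slopes are the numbers $\langle\omega_\alpha,\bar\mu-\nu\rangle+\langle\eta,\nu\rangle$. Hence
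\begin{equation}
\label{EqNil}
O\text{ is contained in the type}\iff\varphi\text{ is nilpotent on }V_O\text{ modulo }p.
\end{equation}
So the type depends only on $g$ modulo $p$, and the locus $Z_J\subseteq\tG_k$ where it contains $J$ is closed.

Let $V^J\subseteq V$ be the sum of the weight spaces $\omega_\alpha-\eta$ of $V_\alpha$ with $\alpha\notin J$ and $\eta\in\NN J^\perp$. It is stable under $P_J$ and fixed pointwise by $H_J$, and also by $S$ if $J\neq*$. The group $M_J(\ZZ_p)$ acts faithfully on it. The support of a non-zero $\eta$ is connected and contains $\alpha$. Therefore \eqref{EqNu} shows that in type $J\neq*$ the multiplicity of the slope zero is the rank of $V^J$.

Let $L$ be the centraliser of $\mu$ in $\tG_k$ and $U^\pm$ the unipotent radicals of the two associated parabolic subgroups. The connected group $E$ of all pairs $(ln_-,\sigma(n_+l))$ with $l\in L$ and $n_\pm\in U^\pm$ acts on $\tG_k$ by $g\mapsto a^{-1}ga'$ for a pair $(a,a')$. If $A$ is local and $u$ lies in its maximal ideal, the action on the residue of $g$ is induced by conjugation with the elements $n_+l\,\mu(\xi)^{-1}n_-\mu(\xi)$. Let ${}^I\Omega$ be the set of $w\in\Omega$ with $w^{-1}\alpha>0$ for all $\alpha\in I$.

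\begin{Thm}[\cite{PWZ}, sections 5 and 7]
\label{ThZ}
The elements $\dot w$ for $w\in{}^I\Omega$ represent the $E$-orbits in $\tG_k$. The orbit of $\dot w$ has codimension $\ell(w)$.
\end{Thm}

The index used in loc.\ cit.\ is $w_0w_{0,I}w$, where $w_0$ and $w_{0,I}$ are the longest elements for $\Delta$ and $I$.

\begin{Lemma}
\label{LeW}
For $w\in{}^I\Omega$ the type of $\dot w$ is the union of the $\sigma$-orbits that meet the support of $w$. In particular every type other than $*$ is admissible.
\end{Lemma}

\begin{proof}
If $O$ misses the support, $\varphi$ permutes the $v_\alpha$ for $\alpha\in O$. Conversely, assume that $\varphi$ is not nilpotent on $V_O$ modulo $p$. Then there is a periodic sequence of weights $\lambda_i=\omega_i-\eta_i$ with $\omega_i=\omega_{\sigma^i\alpha}$, $\alpha\in O$, $\eta_i\in\NN I$ and $\lambda_{i+1}=w\sigma\lambda_i$. We get
$$\sigma\eta_i=(\omega_{i+1}-w^{-1}\omega_{i+1})+w^{-1}\eta_{i+1}.$$
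The height of $w^{-1}\eta_{i+1}$ is at least that of $\eta_{i+1}$. Summing over a period we see that $w$ fixes every $\omega_i$, so $O$ misses the support. Finally, each connected component of the support of $w\in{}^I\Omega$ contains a root outside $I$.
\end{proof}

Next we need a form of the Hodge--Newton filtration, compare \cite{MV}. Note that $H_\Delta=\tG$.

\begin{Lemma}
\label{LeHN}
Let $b=\mu(\xi)^{-1}g$ be a family over a perfect strictly henselian local ring $A$ with $g\in H_K(W(A))$, and let $J$ be the type of the closed point. If $J=*$, then $b$ is conjugate to $1$ under $(H_K\rtimes S)(W(A))$. Otherwise $J\subseteq K$, and $b$ is conjugate under $H_K(W(A))$ to an element of $\mu(\xi)^{-1}H_J(W(A))$.
\end{Lemma}

\begin{proof}
For $J=*$ this is Lang's theorem combined with Hensel's lemma. Let $J\neq*$ and let $g_1$ be the component of $g$ in $G_K$. By Theorem \ref{ThZ} for $G_K$ we may assume that the residue of $g_1$ is $\dot w$, where $w\in{}^I\Omega$ has support in $K$. Lemma \ref{LeW} gives $J\subseteq K$ and $\dot w\in P_J$.

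Let $N^-$ be the unipotent radical of the parabolic subgroup of $G_K$ opposite to $P_J\cap G_K$, and let $\pr$ be the projection of the open cell $N^-(P_J\cap G_K)$ to $N^-$. As $\mu$ is dominant, $\theta(n)=\mu(\xi)^{-1}n\mu(\xi)$ is an endomorphism of $N^-$ over $W(A)$. Conjugation by $\theta(n)$ replaces $g_1$ by $n^{-1}g_1\sigma(\theta(n))$, which lies in $P_J$ if
$$n=\pr\bigl(g_1\,\sigma(\theta(n))\bigr).$$
Modulo $p$ this equation is etale over $A$, and it has the solution $1$ in the residue field. Each further power of $p$ requires the solution of a system $z=a\sigma(z)+c$, which is etale with non-empty fibres. So a solution exists, and we may assume that $g\in H_K\cap P_J$. By \eqref{EqH} it remains to apply Lang's theorem to $H_K\cap M_J$, which is smooth with connected fibres and centralises $\mu$.
\end{proof}

Let $b$ be a family of type $J$ over a perfect field with algebraic closure $C$. A \emph{frame} is an element $h\in G(W(C))$ that conjugates $b$ into $\mu(p)^{-1}H_J(W(C))$, or to $1$ if $J=*$. Frames exist by the lemma. For two frames, $h^{-1}h'$ respects the slope filtrations and so lies in $P_J$, and its image in $L_J$ is fixed by $\sigma$. We define the Galois representation $\rho$ by letting $\rho(\tau)\in L_J(\ZZ_p)$ be the image of $h^{-1}\tau(h)$. The frame identifies $V^J$ with the Galois module of fixed vectors of $\varphi$ in $V\otimes W(C)$. In particular the action on $V^J/p^n$ depends only on $u$ and on $g$ modulo $p^n$.

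Now let $A$ be a perfect strictly henselian local domain whose closed point has type $K\neq*$ and whose generic point has type $J$. We first conjugate over $A$ so that $g\in H_K(W(A))$. Then Lemma \ref{LeHN} gives a frame at the generic point which lies in $H_K$, or in $H_K\rtimes S$ if $J=*$. Frames obtained in this way are called \emph{adapted}. For an adapted frame the vectors in $V^K\subseteq V^J$ are defined over $A$, and
\begin{equation}
\label{EqUp}
\rho\text{ takes values in }
\begin{cases}(H_K\cap M_J)(\ZZ_p)&\text{if }J\neq*,\\ (H_K\rtimes S)(\ZZ_p)&\text{if }J=*.\end{cases}
\end{equation}

\begin{Lemma}
\label{LePur}
Let $A$ be a normal noetherian local domain of characteristic $p$ and $\varphi$ a $\sigma$-linear endomorphism of $A^m$. Let $v\neq0$ be a fixed vector over a finite separable extension of the quotient field. If $v$ is integral at all places over the primes of height one, then $\varphi$ is not nilpotent at the closed point.
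\end{Lemma}

\begin{proof}
The coordinates of $v$ lie in the normalisation of $A$ in that extension. If they lay in a maximal ideal $\Fm$, then $v=\varphi^nv$ would have coordinates in $\Fm^{p^n}$ for all $n$, so $v=0$.
\end{proof}

A \emph{Coxeter point} of type $K$ is a point in the orbit of some $\dot w$, where $w\in{}^I\Omega$ is a product of simple reflections, one from each $\sigma$-orbit in $K$.

\begin{Prop}
\label{PrS}
Let $J$ be admissible and let $Y$ be the normalisation of an irreducible component of $Z_J$.

i) The component has codimension $|J/\sigma|$ and generic type $J$.

ii) A point of $Y$ of codimension one either has type $J$ or lies over a Coxeter point of type $J\cup O$ with $O\cap(J\cup J^\perp)=\emptyset$.

iii) If $x\in Y$ has type $K$ and $O\subseteq K\setminus(J\cup J^\perp)$, then $x$ has a generisation of codimension one and type $J\cup O$.
\end{Prop}

\begin{proof}
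By Theorem \ref{ThZ} and Lemma \ref{LeW}, the type of a point of codimension $m$ in $\tG_k$ consists of at most $m$ orbits, and equality forces a Coxeter point. Since types are admissible, i) implies ii).

Assume i) and let $O$ be as in iii). At the generic point of $Y$, the fixed vectors of $\varphi$ in $V_O$ modulo $p$ form an $\FF_p$-space of dimension $|O|$. At a point whose type does not contain $O$ the dimension is at least $|O|$. Fixed vectors lift to the strict henselisation, so all generic ones are integral at such a point. By Lemma \ref{LePur} and \eqref{EqNil} this cannot happen at all generisations of $x$ of codimension one, which proves iii).

Assertion i) is clear for $J=\emptyset$. A non-empty admissible set has the form $J\cup O$ with $J$ admissible and $O\cap(J\cup J^\perp)=\emptyset$: remove an orbit at maximal distance from the roots not orthogonal to $\bar\mu$. Then iii) for $J$ gives i) for $J\cup O$.
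\end{proof}

\section{Inertia groups}
\label{SecIn}

We treat the following two cases together.
\begin{enumerate}
\item[(a)] $J=*$, $Y=\tG_k\times_k\Spec k[[\varpi]]$, and $u$ is a non-zero element of $\varpi k[[\varpi]]$.
\item[(b)] $J$ is admissible, $Y$ is the normalisation of a component of $Z_J$, and $u=0$.
\end{enumerate}
Let $Y_n$ be the base change to $Y$ of the Greenberg transform of $\tG$ of level $n$, which is smooth over $\tG_k$, and let $X$ be the perfection of $\varprojlim Y_n$. This is a normal integral affine scheme with a tautological family $b=\mu(\xi)^{-1}g$. Let $X^\circ$ be the dense open set of type $J$. By Lemma \ref{LeHN} frames exist over the strict henselisations at points of $X^\circ$. So $\rho$ is a representation of $\pi_1(X^\circ)$ which induces the representations attached to all points of $X^\circ$.

For $x\in X$ let $D_x\subseteq L_J(\ZZ_p)$ be the image of the inertia group at $x$, that is, of the fundamental group of $X^\circ\times_X\Spec\OOO_{X,x}^{sh}$. We use two standard properties.

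(D1) Let $A$ be a perfect strictly henselian local domain and $\Spec A\to X$ a morphism that sends the closed point to a generisation of $x$ and the generic point into $X^\circ$. It lifts to $\Spec\OOO_{X,x}^{sh}$, so its monodromy group is conjugate to a subgroup of $D_x$.

(D2) The image of $D_x$ in $\GL(V^J/p^n)$ is that of the inertia group at the image of $x$ in $Y_n$. If this is a $k$-rational point, its complete local ring gives the same group. Indeed, finite normal local extensions of the strictly local ring of $Y_n$ stay normal and local under smooth base change and under completion.

\begin{Thm}
\label{Th2}
If $x\in X$ has type $K\neq*$, then $D_x$ contains $(H_K\cap M_J)(\ZZ_p)$ in every adapted frame.
\end{Thm}

The proof needs four lemmas. The first two are proved in sections \ref{SecAS} and \ref{SecCox}, the other two in section \ref{SecGrp}.

\begin{Lemma}
\label{LeU}
If $x\in X$ has type $K\neq*$, then $D_x$ contains $(N_K\cap M_J)(\ZZ_p)$ in every adapted frame.
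\end{Lemma}

In case (b) let $O$ be disjoint from $J\cup J^\perp$. Then $V^J\cap V_O$ is spanned by the $v_\alpha$ for $\alpha\in O$. It is free of rank one over $\ZZ_O=W(\FF_{p^{|O|}})$, and $L_J(\ZZ_p)$ acts on it by a character $\chi_O$.

\begin{Lemma}
\label{LeT}
If $x$ lies over a Coxeter point of type $J\cup O$, then $\chi_O(D_x)=\ZZ_O^*$.
\end{Lemma}

We write $U_P$ for the unipotent radical of a parabolic subgroup $P$.

\begin{Lemma}
\label{LeB}
Let $P,Q$ be standard parabolic subgroups of a reductive group over $\Lambda=\FF_p$ or $\ZZ_p$. If $\gamma$ is a $\Lambda$-point with $U_P(\Lambda)\subseteq\gamma Q\gamma^{-1}$, then $\gamma\in P(\Lambda)Q(\Lambda)$.
\end{Lemma}

\begin{Lemma}
\label{LeG}
Let $M$ be a reductive group over $\ZZ_p$ and $H$ a simply connected semisimple normal subgroup whose Dynkin diagram is connected modulo $\sigma$. Let $D\subseteq M(\ZZ_p)$ be a closed subgroup that contains $U_P(\ZZ_p)$ for a proper parabolic subgroup $P$ of $H$. If the reduction of $D$ normalises no proper parabolic subgroup of $H_{\FF_p}$, then $D$ contains $H(\ZZ_p)$.
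\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Th2}]
For a type $J_1\supseteq J$ let $\bar P_{J_1}=P_{J_1}\cap L_J$. This is a standard parabolic subgroup of $L_J$ with unipotent radical $\bar N_{J_1}=N_{J_1}\cap M_J$. Let $M$ be $G_K\rtimes S$ in case (a) and $G_K\cap M_J$ in case (b). By \eqref{EqUp} and Lemma \ref{LeU},
$$D_x=\bar N_K(\ZZ_p)\rtimes D\quad\text{with}\quad D\subseteq M(\ZZ_p).$$
The derived group of $M$ is $G_{K\cap J^\perp}$. Let $\Xi$ be the union of a $\sigma$-orbit of connected components of $K\cap J^\perp$. We verify the hypotheses of Lemma \ref{LeG} for $H=G_\Xi$.

First, $x$ has a generisation $y$ whose type $J_1\neq*$ satisfies $\Xi\not\subseteq J_1^\perp$. In case (a) take a point of type $\emptyset$ and use that $K$ is admissible. In case (b), admissibility of $K$ shows that $\Xi$ is adjacent to an orbit $O\subseteq K\setminus(J\cup J^\perp)$, and we apply Proposition \ref{PrS} iii). By Lemma \ref{LeU} at $y$ and (D1), $D_x$ contains $\gamma\bar N_{J_1}(\ZZ_p)\gamma^{-1}$ for some $\gamma\in L_J(\ZZ_p)$. Since $D_x\subseteq\bar P_K(\ZZ_p)$, Lemma \ref{LeB} allows us to take $\gamma$ in $\bar P_K(\ZZ_p)$. Since $D_x\supseteq\bar N_K(\ZZ_p)$, we can take it in the Levi subgroup, which normalises $G_\Xi$. Then $D$ contains the $\ZZ_p$-points of $\gamma(\bar N_{J_1}\cap G_\Xi)\gamma^{-1}$. This is the unipotent radical of a proper parabolic subgroup of $G_\Xi$.

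Next suppose that the reduction of $D$ normalises a proper parabolic subgroup of $G_\Xi$. After a change of frame, the reduction of $D_x$ lies in the standard maximal parabolic subgroup $Q$ of $L_J$ that omits some orbit $O\subseteq\Xi$. Let $\Lambda\subseteq V^J/p$ be the $\FF_p$-form of the span of the $v_\alpha$ for $\alpha\in O$; it is stable under $Q$. By (D2) the elements of $\Lambda$ are fixed vectors of $\varphi$ over a finite separable extension of the quotient field of the strictly local ring of $Y$ at the image of $x$.

We claim that they are integral at every place over a point $y$ of codimension one of this ring. This is clear if $y$ has type $J$. Otherwise the type $J_1$ of $y$ is $\emptyset$ in case (a) and is given by Proposition \ref{PrS} ii) in case (b). In both cases $J_1\cap O=\emptyset$, because $O\subseteq J^\perp$. Pass to a frame adapted to the given place. This replaces $\Lambda$ by $\gamma\Lambda$ and $Q$ by $\gamma Q\gamma^{-1}$ for some $\gamma\in L_J(\FF_p)$. By Lemma \ref{LeU} and (D2) the inertia group of the place contains $\bar N_{J_1}(\FF_p)$, and it lies in $\gamma Q\gamma^{-1}$. So $\gamma\in\bar P_{J_1}(\FF_p)Q(\FF_p)$ by Lemma \ref{LeB}, and
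$$\gamma\Lambda\subseteq\bar P_{J_1}(\FF_p)\Lambda\subseteq V^{J_1}/p.$$
These vectors are integral at the place, as claimed. By Lemma \ref{LePur}, $\varphi$ is not nilpotent on $V_O$ at $x$. This contradicts \eqref{EqNil} since $O\subseteq K$.

Lemma \ref{LeG} now gives $D\supseteq G_{K\cap J^\perp}(\ZZ_p)$, which completes case (a). In case (b) the characters $\chi_O$ for $O\subseteq K\setminus(J\cup J^\perp)$ identify $M(\ZZ_p)/G_{K\cap J^\perp}(\ZZ_p)$ with $\prod_O\ZZ_O^*$. For each such $O$, Proposition \ref{PrS} gives a generisation $y$ of $x$ over a Coxeter point of type $J\cup O$. On $D_y$ the character $\chi_O$ is surjective by Lemma \ref{LeT}, and the other characters are trivial by \eqref{EqUp}. Hence $D=M(\ZZ_p)$.
\end{proof}

\section{Deformations of displays}
\label{SecDef}

Now $\mu$ is minuscule. We recall what is needed about prismatic displays of type $-\mu$. Let $H$ be a smooth affine group over $\ZZ_p$ with a cocharacter $\mu$ whose weights on the Lie algebra lie in $\{-1,0,1\}$. Let $\FS=W(k)[[u,t_1,\ldots,t_m]]$, where $\sigma$ raises each variable to the $p$-th power, and let $\xi=p-u$.

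Displays over $\FS/\xi=W(k)[[t_1,\ldots,t_m]]$ are equivalent to displays over the prism $(\FS,\xi)$ by \cite{Ito1}, Theorem 1.2.1. Thus every matrix $\mu(\xi)^{-1}g$ with $g\in H(\FS)$ defines one, functorially in $H$. A display over $k$ has a deformation which is universal among deformations over complete regular local $W(k)$-algebras with residue field $k$. Its base is a power series ring with one variable for each root $\gamma$ with $\langle\gamma,\mu\rangle=1$. A deformation over this ring is universal as soon as it induces all deformations over the prism $(W(k)[\epsilon]/\epsilon^2,p)$. See \cite{Ito2}, Theorems 1.1.3 and 1.1.8.

By \cite{BS}, Corollary 3.8, a display over $R$ has an etale realisation, which is an $H(\ZZ_p)$-torsor on $\Spec R[1/p]$. Over a perfectoid $R$-algebra it is the tilt of the torsor of solutions of $b\sigma(h)=h$. This defines $\rho_x$ in characteristic zero. In characteristic $p$ we evaluate on the Witt vectors of the perfect closure of the residue field and use frames, whose definition makes sense for every $G$.

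\begin{proof}[Proof of Theorem \ref{Th1}]
Let $G$ be arbitrary at first. The group $G(W(k))$ is the product of $T(W(k))$ and the image of $\tG(W(k))$. By Lang's theorem for $T$ we can therefore conjugate $b_0$ to $\mu(p)^{-1}g_0$ with $g_0\in\tG(W(k))$. By Lemma \ref{LeHN} we can assume that $g_0\in H_K(W(k))$. We claim that
\begin{equation}
\label{EqUniv}
b=\mu(\xi)^{-1}\prod_{\langle\gamma,\mu\rangle=1}x_\gamma(t_\gamma)\cdot g_0
\end{equation}
is the universal deformation. A deformation over $W(k)[\epsilon]/\epsilon^2$ has the form $\mu(p)^{-1}(1+\epsilon y)g_0$. As $\sigma(\epsilon)=0$, conjugation changes $y$ by an arbitrary element of $\Lie(U^-L)+p\Lie U^+$. Hence we may take $y=\sum[a_\gamma]e_\gamma$ with root vectors $e_\gamma$, and this deformation is induced by $u\mapsto0$, $t_\gamma\mapsto[a_\gamma]\epsilon$. The claim follows. In particular the universal deformation for $G$ is induced from that for $\tG\rtimes S$, compatibly with types and frames. So we may assume that $G=\tG\rtimes S$.

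\emph{Upper bounds.} The matrix \eqref{EqUniv} defines a display for the group $H_K\rtimes S$. Thus in i) the image lies in $H_K(\ZZ_p)\rtimes\ZZ_q^*$. The $S$-component of the display is that of a Lubin--Tate group for $\ZZ_q$ over $W(k)$. Its character is surjective, and it becomes trivial over an algebraic closure of $F=W(k)[1/p]$. So for i) it remains to show that the geometric image, a subgroup of $H_K(\ZZ_p)$, is the whole group. In ii) the upper bound is \eqref{EqUp} for the perfection of the normalisation of $R/x$.

\emph{Lower bounds.} Since $M_J(\ZZ_p)$ acts faithfully on $V^J$, it suffices in both cases to compare the orders of the images in $\GL(V^J/p^n)$ for each $n$, with $J=*$ in i). Extend the coordinates $t_\gamma$ of $U^+$ to coordinates $y_1,\ldots,y_d$ on the open cell of $\tG$, centred at $1$, and denote the chart by $\iota$. Put
$$b'=\mu(\xi)^{-1}\iota(y_1,\ldots,y_d)g_0,\qquad y_j=\sum_{i<n}p^it_{ij}.$$
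This is a deformation over $R'=W(k)[[t_{ij}]]$ which restricts to \eqref{EqUniv} on a coordinate subspace. So the classifying map $R\to R'$ has a left inverse, and $R'$ is a power series ring over $R$. The ring $R'/pR'$ is a purely inseparable extension of the complete local ring at $g_0$ of the Greenberg transform of level $n$. Under $t_{ij}\mapsto[t_{ij}]$ and $u\mapsto[u]$ the matrix $b'$ becomes the tautological family, with $g$ taken modulo $p^n$.

In ii) the prime $x'=xR'$ is a generic point of the inverse image of $Z_J$, and the image of $\rho_{x'}$ is contained in that of $\rho_x$. By excellence, the normalisation of $R'/x'$ is a purely inseparable extension of a complete local ring of $Y_n$, for some $Y$ as in (b), at a point over $g_0$. Now (D2) and Theorem \ref{Th2} give the required bound.

In i) let $F_1/F$ be a finite extension. The completion of $F_1(p^{1/p^\infty})$ is perfectoid. Its tilt is the completed perfection of a finite separable extension $k((\varpi))$ of $k((u))$. Let $A_0=k[[\varpi,t_{ij}]]$ and let $A$ be the $u$-adic completion of its perfection. The perfectoid ring $A^\sharp=W(A)/\xi$ is an algebra over $R'\otimes_{W(k)}\OOO_{F_1}$. The rings $A^\sharp[1/p]$, $A[1/u]$ and $A_0[1/u]$ have the same finite etale coverings, by tilting (\cite{KL}, section 3.6) and by \cite{GR}, Proposition 5.4.53. Under these equivalences the etale realisation is given by the fixed vectors of $b'\sigma$. As $A_0$ is a purely inseparable extension of a complete local ring of $Y_n$ in case (a), Theorem \ref{Th2} and (D2) apply. Thus the image of $\pi_1(\Spec R\otimes_{W(k)}F_1)$ in $\GL(V/p^n)$ has at least the order of the image of $H_K(\ZZ_p)$. For large $F_1$ this is the geometric image.
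\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
For general linear groups, displays over our rings are equivalent to $p$-divisible groups (\cite{ALB}, \cite{Ito2}), and the etale realisation is the Tate module \cite{DLMS}. The universal deformation of $A$ thus gives a display for $\GSp_{2n}$. Its classifying map is surjective because the deformation space of $A$ is closed in that of $A[p^\infty]$, and it is bijective by dimension. With the usual numbering of $\Delta$, the type of a point of $p$-rank $e$ is $J=\{e+1,\ldots,n\}$. The group $H_J$ is the pointwise stabiliser in $\mathrm{Sp}_{2n}$ of the first $e$ basis vectors, and $M_J$ is the general linear group of their span, which is dual to the Tate module. Both assertions now follow from Theorem \ref{Th1}.
\end{proof}

\section{Subgroups containing a unipotent radical}
\label{SecGrp}

\begin{proof}[Proof of Lemma \ref{LeB}]
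We first work over a field and use relative roots. By the Bruhat decomposition we may assume that $\gamma$ represents an element $w$ of minimal length in its double coset. If $w\neq1$, there is a simple root $a$ with $w^{-1}a<0$. By minimality $a$ is a root of $U_P$ and $w^{-1}a$ is not a root of $Q$. This contradicts the hypothesis.

Over $\ZZ_p$ the hypothesis extends to $\QQ_p$ by Zariski density. So the point $\gamma Q$ of the flag scheme lies generically in the closed subscheme $P/(P\cap Q)$, and hence is a $\ZZ_p$-point of it. It lifts to $P(\ZZ_p)$ by Lang's theorem and Hensel's lemma.
\end{proof}

For finite groups, overgroups of unipotent radicals have been studied by Timmesfeld \cite{Tim}. We give a direct argument. It is the convexity argument familiar from the centre conjecture for buildings \cite{MT}, in a simple special case.

\begin{proof}[Proof of Lemma \ref{LeG}]
Let $D'\subseteq H(\ZZ_p)$ be the closed subgroup generated by the $D$-conjugates of $U_P(\ZZ_p)$, and let $\Gamma$ be its reduction. We first show that $\Gamma=H(\FF_p)$. In this part, groups are identified with their $\FF_p$-points and roots are relative roots. Let $\SSS$ be the set of parabolic subgroups $Q$ of $H_{\FF_p}$ with $U_Q\subseteq\Gamma$, and $\SSS_0$ the set of its minimal elements.

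Choose a Borel subgroup that contains a Sylow $p$-subgroup of $\Gamma$. By Lemma \ref{LeB} every element of $\SSS$ is $\Gamma$-conjugate to a standard one. The standard elements of $\SSS$ are closed under intersection. Hence $\SSS_0$ is a single $\Gamma$-conjugacy class of proper parabolic subgroups.

Two elements of $\SSS_0$ correspond to facets of a common apartment, which we view as a real vector space. A root that is positive at some point of a segment is positive at one of its ends. So every facet met by a segment joining the two facets belongs to $\SSS$. By minimality the two facets span the same subspace. Call two distinct elements of $\SSS_0$ adjacent if their facets have a common face of codimension one. A generic segment shows that $\SSS_0$ is connected under adjacency. Moreover, adjacent elements have opposite images in the Levi quotient of the parabolic subgroup that they generate.

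For $Q\in\SSS_0$ let $Q^+$ be the parabolic subgroup generated by $Q$ and all adjacent elements. The groups $Q^+$ are conjugate. For adjacent $Q_1,Q_2$ both $Q_1^+$ and $Q_2^+$ contain $Q_1$, so they are equal. Thus $Q^+$ is independent of $Q$. It is therefore normalised by $D$, and so $Q^+=H$.

Let $Q\in\SSS_0$ be standard, let $\Theta$ be the set of simple roots of its Levi subgroup, and let $a\notin\Theta$ be simple. As $Q^+=H$, the standard parabolic subgroup $Q_a$ for $\Theta\cup\{a\}$ contains some $Q'$ adjacent to $Q$. Since $Q$ and $Q'$ are opposite modulo $U_{Q_a}$, the group generated by $U_Q$ and $U_{Q'}$ is normal in $Q_a$. In an irreducible root system every root is conjugate to one that involves all simple roots with positive coefficients. Hence $\Gamma$ contains the root groups of $\pm a'$ for all $a'$ in the connected component of $a$ in $\Theta\cup\{a\}$. As $a$ varies, every simple root occurs. These root groups generate $H(\FF_p)$ because $H$ is simply connected. So $\Gamma=H(\FF_p)$.

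For $i\geq1$ the elements of $D'$ that are trivial modulo $p^i$ define a subspace $\mathfrak d_i$ of $\Lie H_{\FF_p}$. It is stable under $H(\FF_p)$ and contains the Lie algebra of $U_P$. By the remark on root systems, $\mathfrak d_i\otimes k$ contains all absolute root spaces. For an absolute simple root $\alpha$ choose an $\FF_p$-point $n$ of the maximal unipotent subgroup with non-zero $\alpha$-coordinate. Modulo root spaces, $\mathrm{Ad}(n)e_{-\alpha}$ is a non-zero multiple of $d\alpha^\vee$. These elements span the Lie algebra of the maximal torus, again because $H$ is simply connected. So every $\mathfrak d_i$ is the whole Lie algebra, and $D'=H(\ZZ_p)$.
\end{proof}

\section{Unipotent monodromy}
\label{SecAS}

Let $\OOO_C$ be a valuation ring with algebraically closed quotient field $C$ of characteristic $p$. Let $\OOO_C\{\epsilon\}$ be the perfection of the strict henselisation of $\OOO_C[\epsilon]$ at the origin of the special fibre.

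\begin{Lemma}
\label{LeAS}
If $c\in C\setminus\OOO_C$, then $z-z^p=c\epsilon$ has no solution in the quotient field of $\OOO_C\{\epsilon\}$.
\end{Lemma}

\begin{proof}
A solution would lie in the normal ring obtained from the strict henselisation by inverting $c^{-1}$, which maps to $\OOO_C[[\epsilon]][c]\subseteq C[[\epsilon]]$. Up to constants the only solution in $C[[\epsilon]]$ is $\sum_i(c\epsilon)^{p^i}$. No power of $c^{-1}$ makes all its coefficients integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LeU}]
Let $C$ be an algebraic closure of the quotient field of $\OOO_{X,x}^{sh}$ and let $\OOO_C$ be a valuation ring of $C$ that dominates this ring. Conjugate the tautological family over $\OOO_{X,x}^{sh}$ so that $g\in H_K$, and let $h\in(H_K\rtimes S)(W(C))$ be the given adapted frame. Put $b_1=h^{-1}b\sigma(h)$.

The level of a root is the sum of its coefficients outside $K\cup K^\perp$. Let $N^i\subseteq N_K$ be generated by the root groups of level at least $i$. The quotient $\Fn_i=N^i/N^{i+1}$ is a linear representation of $P_K$. Reduction modulo $H_J$ gives quotients $\bar N^i=N^i\cap M_J$ of $N^i$ and $\bar\Fn_i$ of $\Fn_i$. By Nakayama's lemma and descending induction on $i$ it suffices to show that $D_x\cap\bar N^i(\ZZ_p)$ maps onto $\bar\Fn_i(\FF_p)$. Let $\ell$ be a linear form on $\bar\Fn_i(\FF_p)$ that vanishes on the image. We view $\ell$ as an element of the dual representation $\Fn_i^*$ modulo $p$.

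For a root $\gamma$ of level $i$ consider the family
$$b_\epsilon=b\cdot x_\gamma([\epsilon])$$
over $\OOO_C\{\epsilon\}$. After undoing the conjugation, it defines a morphism to $X$ which is the given one for $\epsilon=0$. This is clear in case (a). In case (b) the factor $x_\gamma([\epsilon])\in N_K$ does not change Newton points, so we get a morphism to $Z_J$. Its image is irreducible and contains the generic point of the chosen component. Thus it dominates that component, and it lifts to $Y$ because $\OOO_C\{\epsilon\}$ is normal. As in (D1), the monodromy group of $b_\epsilon$, computed at the base point $\epsilon=0$ with the frame $h$, is contained in $D_x$.

We have $h^{-1}b_\epsilon\sigma(h)=b_1n$ with $n=\sigma(h)^{-1}x_\gamma([\epsilon])\sigma(h)\in N^i$. If $\bar n$ is the image of $n$ in $\bar N^i$, every solution $m\in\bar N^i$ of $\bar n\sigma(m)=m$ gives a frame $hm$ of $b_\epsilon$. So the monodromy group lies in $\bar N^i(\ZZ_p)$, and its composition with $\ell$ is the character of the equation
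$$z-z^p=c_\gamma\epsilon,\qquad c_\gamma=(\sigma(h)\ell)(e_\gamma)\in C.$$
This character is trivial, so $c_\gamma\in\OOO_C$ by Lemma \ref{LeAS}. As $\gamma$ was arbitrary, $\lambda=h\ell$ lies in $\Fn_i^*\otimes\OOO_C$.

The operator $b\sigma$ is integral on $\Fn_i^*$ because $\mu$ is dominant. We have $b_1\ell=\ell$, since in case (b) both $\mu$ and $H_J\cap P_K$ act trivially on $\bar\Fn_i$. Hence $b\sigma(\lambda)=\lambda$. At the closed point the slopes of $b\sigma$ on $\Fn_i^*$ are the numbers $\langle\gamma,\nu\rangle$ for $\gamma$ of level $i$, and these are positive by \eqref{EqNu}. So a power of $b\sigma$ modulo $p$ has all its entries in the maximal ideal of $\OOO_C$. An integral vector fixed by such an operator is zero. Thus $\ell=0$.
\end{proof}

\section{Coxeter points}
\label{SecCox}

Let $J$ be admissible, let $O$ be disjoint from $J\cup J^\perp$, and let $w=s_1\cdots s_r\in{}^I\Omega$ define a Coxeter point of type $J\cup O$. Let $\alpha_i$ be the root of $s_i$ and let $\alpha=\alpha_m$ be the one in $O$. We use the cross-section of Steinberg
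$$g(t_1,\ldots,t_r)=g_1\cdots g_r,\qquad g_i=x_{\alpha_i}(t_i)\dot s_i,$$
a smooth subvariety of $\tG_k$ of dimension $r$ through $\dot w$. Its relation to Newton strata is the subject of Nie \cite{Nie}; we prove the little that we need. The signs are chosen so that $x_\beta(t)\dot s_\beta v_\beta=tv_\beta+\dot s_\beta v_\beta$ for $\beta\in\Delta$. Let $c(t)$ be the axis on which $t_m=t$ and all other coordinates vanish.

For $\delta\in\Delta$ let $\pi_\delta$ be the projection of $V\otimes k$ onto the weights $\omega_\beta-\eta$ of the $V_\beta$ for which $\delta$ does not occur in $\eta$. Modulo $p$ we have $\varphi=\pi g\sigma$, where $\pi$ is the product of the $\pi_\delta$ for $\delta\notin I$. We note that
\begin{equation}
\label{EqAx}
\pi c(t)v_\alpha=tv_\alpha,\qquad\pi c(t)v_\beta=v_\beta\quad\text{for }\beta\in O\setminus\{\alpha\}.
\end{equation}
Indeed, $c(t)v_\alpha=tv_\alpha+\dot wv_\alpha$. If $w\omega_\alpha=\omega_\alpha-\eta$ with $\eta\in\NN I$, then $w^{-1}\omega_\alpha=\omega_\alpha+w^{-1}\eta$ with $w^{-1}\eta\geq0$. This forces $\eta=0$, whereas $w\omega_\alpha\neq\omega_\alpha$. So $\pi$ kills $\dot wv_\alpha$.

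\begin{Lemma}
\label{LeAx}
The intersection of $Z_J$ with the cross-section is contained in the axis.
\end{Lemma}

\begin{proof}
Form a graph whose vertices are the factors $\pi_\delta$ and $g_i$ of $\varphi$. Join $g_i$ and $g_j$ if the orbits of their roots are adjacent, and join $\pi_\delta$ and $g_i$ if $\delta$ lies in the orbit of $\alpha_i$. This graph is a forest. If two factors are not joined, all their $\sigma$-conjugates commute. Call an edge \emph{linked} if the two roots themselves are adjacent, or equal in the case of $\pi_\delta$. The two factors of an edge that is not linked commute.

Let $f,f'$ be joined, with $f$ to the left of $f'$. We can write $\varphi=\Pi\,\Pi'\sigma$, where $\Pi$ is the product of the factors on the side of $f$ when the edge is removed. Nilpotence on each $V_{O'}$ is unchanged if we pass to $\Pi'\sigma(\Pi)\sigma$. This reverses the order of $f$ and $f'$ and applies $\sigma$ to one side. It does not affect the order or the linking at any other edge. If the edge is now not linked, we may commute the two products back and repeat. In this way every edge can be made linked with its factors in either prescribed order, independently of the other edges. The parameters $t_i$ are only raised to $p$-power exponents.

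Suppose that a point of $Z_J$ has $t_i\neq0$ for some $\alpha_i\in J$. Since $J$ is admissible, there is a path that starts at some $\pi_\delta$ and continues through factors $g_j$ belonging to $J$, of which exactly the last has a non-zero parameter. Link the edges of this path and order all edges of its tree away from $\pi_\delta$. The operator becomes
$$\pi_{\gamma_0}\dot s_{\gamma_0}\cdots\dot s_{\gamma_{l-1}}x_{\gamma_l}(t)\dot s_{\gamma_l}\,\Pi''\sigma,\qquad t\neq0,$$
where $\gamma_0,\ldots,\gamma_l$ is a path in the Dynkin diagram. The product $\Pi''$ fixes $v_\beta$ for all $\beta$ in the orbit $O'$ of $\gamma_l$. The root $\gamma_0$ occurs in $\omega_{\gamma_l}-s_{\gamma_0}\cdots s_{\gamma_l}\omega_{\gamma_l}$. Hence the operator maps $v_\beta$ to a non-zero multiple of $v_{\sigma\beta}$ for every $\beta\in O'$. As $O'\subseteq J$, this contradicts \eqref{EqNil}.
\end{proof}

\begin{Lemma}
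\label{LeLift}
Let $Y$ be the normalisation of a component $Z$ of $Z_J$ and let $y\in Y$ lie over $\dot w$. Then $c:\Spec k[[t]]\to\tG_k$ lifts to $Y$ with closed point $y$, and its generic point has type $J$.
\end{Lemma}

\begin{proof}
The point $y$ defines a formal branch of $Z$ at $\dot w$, of codimension $r-1$ by Proposition \ref{PrS}. By Krull's theorem the branch meets the cross-section in positive dimension. By Lemma \ref{LeAx} it therefore contains the axis. By \eqref{EqAx} the generic point of the axis has a type that does not contain $O$. So its $E$-orbit differs from that of $\dot w$ and has codimension less than $r$. It is thus the dense orbit of $Z$, which has type $J$ and over which $Y\to Z$ is an isomorphism. Hence the generic point of $\Spec k[[t]]$ lifts to the complete local ring of $Y$ at $y$, and the lift extends by finiteness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LeT}]
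Let $\kappa$ be an algebraic closure of the residue field of $x$. The connected group $E$ acts on $Y$. After base change to $\kappa$ and conjugation by a constant matrix we may assume that $x$ lies over $\dot w$. By Lemma \ref{LeLift} over $\kappa$ and smoothness of $\tG$, there is a morphism from the perfection of $\Spec\kappa[[t]]$ to $X$ with closed point $x$ for which $g\equiv c(t)$ modulo $p$.

Put $Q=p^{|O|}$. By \eqref{EqAx} the non-zero fixed vectors of $\varphi$ in $V_O$ modulo $p$ are the sums $v=\sum_{\beta\in O}a_\beta v_\beta$ with
$$a_{\sigma^j\alpha}=a_\alpha^{p^j}\quad(0\leq j<|O|),\qquad a_\alpha^{Q-1}=t^{-1}.$$
Hence $\chi_O(D_x)$ maps onto $\FF_Q^*$ by (D1).

Let $i\geq1$, let $\OOO_C$ be the valuation ring of an algebraic closure of $\kappa((t))$, and put $y=\dot s_m\cdots\dot s_r$. Over $\OOO_C\{\epsilon\}$ consider
$$g_\epsilon=g\cdot y^{-1}x_\alpha(p^i[\epsilon])\,y.$$
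This has the same reduction modulo $p$ as $g$, so it defines a morphism to $X$ with closed point $x$. As an endomorphism of $V$ it is congruent to $g+p^i\epsilon\,c'(t)$ modulo $p^{i+1}$, where $c'$ is the derivative. By \eqref{EqAx} we have $\pi c'(t)\sigma(v)=t^{-1}a_\alpha v_\alpha$. Let $\tilde v$ be a fixed vector of $\varphi$ over $W(C)$ that lifts $v$. Then a fixed vector of the new family modulo $p^{i+1}$ is
$$\tilde v+p^i\sum_{0\leq j<|O|}z^{p^j}a_{\sigma^j\alpha}v_{\sigma^j\alpha},\qquad\text{where}\quad z-z^Q=\epsilon/t.$$
The quotients of order $p$ of this $\FF_Q$-covering are given by $z-z^p=\zeta\epsilon/t$ with $\zeta\in\FF_Q^*$. They are non-trivial by Lemma \ref{LeAS}, so the covering is connected. The substitution $z\mapsto z+\zeta$ multiplies the fixed vector by $1+p^i[\zeta]$. Thus $\chi_O(D_x)\cap(1+p^i\ZZ_O)$ maps onto $(1+p^i\ZZ_O)/(1+p^{i+1}\ZZ_O)$ for all $i\geq1$. Since $\chi_O(D_x)$ is closed, it is equal to $\ZZ_O^*$.
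\end{proof}

\end{document}
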